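\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathpazo,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calo}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfy}{{\mathbf y}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{remarks}[defn]{Remarks}
\newtheorem{sit}[defn]{}
\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorema}[defn]{Theorem A}
\newtheorem{theoremb}[defn]{Theorem B}

\begin{document}
\title[Moore Matrices from Commuting Matrices]
{Moore Matrices and Ulrich Bundles from Three Commuting Matrices}
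\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz and Pavlov expressed the determinantal representations of a smooth
Hesse cubic, and its indecomposable Ulrich bundles of rank $2$, through
{\em Moore matrices}. We deduce both results from the eigenspace decomposition
of three commuting matrices. The argument works in every characteristic other
than $3$.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Normal Forms on a Hesse Cubic and Statement of the Results}

\begin{sit}
Throughout, $K$ is an algebraically closed field of characteristic different
from $3$, and $E\subset\PP^{2}$ is the smooth cubic defined by
\[
f=x_{0}^{3}+x_{1}^{3}+x_{2}^{3}+\lambda x_{0}x_{1}x_{2}
\in S=K[x_{0},x_{1},x_{2}]\,,\qquad \lambda^{3}+27\neq 0\,.
\]
We give $E$ the chord and tangent group law with origin the flex
$\fo=[0:-1:1]$. A nonzero vector $a=(a_{0},a_{1},a_{2})\in K^{3}$ represents a
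point $\bfa\in\PP^{2}$, and we call $a$ {\em admissible\/} if $f(a)=0$ and
$a_{0}a_{1}a_{2}\neq 0$. Indices are read modulo $3$.

A {\em linear determinantal representation\/} of $E$ is a $3\times 3$ matrix of
linear forms whose determinant is a nonzero scalar multiple of $f$. Two square
matrices over $S$ are {\em equivalent}, written $M\sim M'$, if $M'=UMU'$ for
invertible matrices $U,U'$ over $K$. The normal forms in question are the
{\em Moore matrices\/} and their block triangular companions,
\[
M_{a}=\begin{pmatrix}
a_{0}x_{0}&a_{1}x_{2}&a_{2}x_{1}\\
a_{1}x_{1}&a_{2}x_{0}&a_{0}x_{2}\\
a_{2}x_{2}&a_{0}x_{1}&a_{1}x_{0}
\end{pmatrix},\qquad
B_{a,b}=\begin{pmatrix}M_{a}&M_{b}\\0&M_{a}\end{pmatrix}.
\]
The purpose of this note is to give an elementary proof of the following two
theorems of Buchweitz and Pavlov \cite{BP}.
\end{sit}

\begin{theorema}
Every linear determinantal representation of $E$ is equivalent to $M_{a}$ for
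some admissible $a$. For admissible $a,a'$ one has $M_{a}\sim M_{a'}$ if, and
only if, $3\bfa=3\bfa'$ on $E$.
\end{theorema}

\begin{theoremb}
For admissible $a$, let $b$ be any vector that represents $-2\bfa\in E$. Define
$F_{a}$ by the exact sequence
\[
0\longrightarrow\calo_{\PP^{2}}(-2)^{6}\xrightarrow{\ B_{a,b}\ }
\calo_{\PP^{2}}(-1)^{6}\longrightarrow F_{a}\longrightarrow 0\,.
\]
\begin{enumerate}[\rm(a)]
\item Every indecomposable vector bundle $F$ on $E$ of rank $2$ and degree $0$
with $H^{0}(E,F)=0$ is isomorphic to some $F_{a}$.
\item Conversely, every $F_{a}$ is such a vector bundle.
\item One has $F_{a}\cong F_{a'}$ if, and only if, $3\bfa=3\bfa'$ on $E$.
\end{enumerate}
\end{theoremb}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item In the arXiv version of \cite{BP}, Theorem B is stated with $2\bfa$ in
place of $-2\bfa$. The sign has to be changed: we show in Remark \ref{sign}
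that with $2\bfa$ the cokernel is not an $\calo_{E}$--module unless
$4\bfa=\fo$. The correct sign appears in Pavlov's later paper \cite{Pav}.
\item Characteristic $2$ is excluded in \cite{BP}, but needs no separate
treatment here.
\end{enumerate}
\end{remarks}

The proof of Theorem A in \cite{BP} starts from Beauville's correspondence
\cite{Beau} between determinantal representations and line bundles. It obtains
the normal form from the action of the Heisenberg groups of levels $3$ and $6$
on spaces of sections, and it separates the classes by comparing trace
invariants with an explicit tripling formula. Ishitsuka \cite[Remark 4.3]{Ish}
records the divisor class that belongs to $M_{a}$. Once that class has been
identified, Theorem A also follows from Beauville's correspondence and the
divisibility of $E$. Theorem B is derived in \cite{BP} from Atiyah's
classification \cite{At} and a computation of two extension groups of matrix
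factorizations. Over the complex numbers, Pavlov \cite{Pav} obtains the matrix
$B_{a,b}$ by differentiating theta identities, again relying on \cite{At}.

We use none of these tools. Instead we write the given matrix as
$x_{0}+x_{1}X+x_{2}Y$ and note that $X^{2}YX^{2}$, $YX$ and $XY$ commute and
are permuted cyclically under conjugation by $X$. In a basis adapted to their
generalized eigenspaces the matrix is, up to scaling rows and columns, a Moore
matrix. Its coefficients lie in $K$ for Theorem A and in the dual numbers for
Theorem B. Apart from the group law and the fact that $E[3]$ has nine points,
Theorem A thus needs only linear algebra. For Theorem B we also use
Riemann--Roch and the splitting of vector bundles on $\PP^{1}$, to pass from
bundles to matrices.

Section 2 establishes the normal form for matrices of any size and deduces
Theorem A. Section 3 applies it to size $6$ to obtain Theorem B.

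\section{Proof of Theorem A}

\subsection*{Three Commuting Matrices}

\begin{defn}
A matrix is {\em monic\/} if it has the form $M=x_{0}+Z$, where
$Z=x_{1}X+x_{2}Y$ with $X,Y\in\Mat_{n\times n}(K)$. Here scalars stand for
multiples of the identity matrix. We attach to $M$ the matrices
\[
P_{0}=X^{2}YX^{2}\,,\qquad P_{1}=YX\,,\qquad P_{2}=XY\,.
\]
We say that $M$ is {\em Ulrich\/} if $f(-Z,x_{1},x_{2})=0$, that is, if
$Z^{3}+\lambda x_{1}x_{2}Z=x_{1}^{3}+x_{2}^{3}$. Comparing coefficients, this
means that $X^{3}=Y^{3}=1$ and
\begin{align}
X^{2}Y+XYX+YX^{2}&=-\lambda X\,,\label{XXY}\\
XY^{2}+YXY+Y^{2}X&=-\lambda Y\,.\label{XYY}
\end{align}
\end{defn}

By the Cayley--Hamilton theorem, a monic matrix with determinant $f$ is Ulrich.
Further, the coefficient of $x_{0}$ shows that an equivalence between monic
matrices is a conjugation. It therefore conjugates $P_{0},P_{1},P_{2}$
simultaneously.

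\begin{lemma}
\label{commute}
If $M$ is a monic Ulrich matrix, then $P_{0},P_{1},P_{2}$ commute, and
\[
XP_{k}X^{-1}=P_{k+1}\,,\qquad P_{0}+P_{1}+P_{2}=-\lambda\,,\qquad
P_{0}P_{1}P_{2}=1\,.
\]
\end{lemma}

\begin{proof}
The first formula follows from $X^{3}=1$. Multiply \eqref{XXY} by $Y$ on the
left and \eqref{XYY} by $X$ on the right, and subtract. What remains is
$YX^{2}Y=XY^{2}X$, that is, $P_{1}P_{2}=P_{2}P_{1}$. Conjugating by $X$, the
other two pairs commute too. The formula for the sum is \eqref{XXY} multiplied
by $X^{2}$ on the right. Lastly,
$P_{1}P_{0}P_{2}=YX\cdot X^{2}YX^{2}\cdot XY=Y^{3}=1$.
\end{proof}

\begin{remark}
The relations on $X,Y$ define the generalized Clifford algebra of $f$ in the
sense of Pappacena \cite{Pap}. In characteristic $\neq 2,3$, Haile \cite{Ha},
for $\lambda=0$, and Kuo \cite{Kuo} proved that this algebra is Azumaya over an
affine elliptic curve. Chapman and Kuo \cite{CK} study it by splitting $Y$ into
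eigenvectors for conjugation by $X$. The proposition below is close in spirit
to this structure theory, but does not depend on it. That relations like
\eqref{XXY} and \eqref{XYY} force $XY$ and $YX$ to commute is familiar from the
down-up algebras of Benkart and Roby \cite{BR}. Pairs $(X,Y)$ up to conjugation
also occur in \cite{BP}, where they serve to tell Moore matrices apart.
\end{remark}

\subsection*{A Normal Form in Every Size}

\begin{sit}
\label{Np}
For a triple $p=(p_{0},p_{1},p_{2})$ of commuting $r\times r$ matrices over
$K$, consider the monic matrix of size $3r$
\[
N_{p}=\begin{pmatrix}
x_{0}&p_{1}x_{2}&x_{1}\\
x_{1}&x_{0}&p_{0}x_{2}\\
p_{2}x_{2}&x_{1}&x_{0}
\end{pmatrix}.
\]
Number the summands of $K^{r}\oplus K^{r}\oplus K^{r}$ by $j=0,1,2$. For this
matrix, $X$ maps summand $j$ identically onto summand $j+1$, and $Y$ maps
summand $j$ to summand $j-1$ through $p_{2-j}$. Hence
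\begin{equation}
\label{Pk}
P_{k}=\diag(p_{k},p_{k-1},p_{k-2})\,.
\end{equation}
Renumbering the summands cyclically shows that a cyclic shift of $p$ replaces
$N_{p}$ by a conjugate matrix. As a $3\times 3$ matrix over the commutative
ring $S[p_{0},p_{1},p_{2}]$, the matrix $N_{p}$ has determinant
\[
x_{0}^{3}+x_{1}^{3}+p_{0}p_{1}p_{2}\,x_{2}^{3}
-(p_{0}+p_{1}+p_{2})\,x_{0}x_{1}x_{2}\,.
\]
So, by Cayley--Hamilton again, $N_{p}$ is Ulrich whenever
\begin{equation}
\label{rel}
p_{0}+p_{1}+p_{2}=-\lambda\,,\qquad p_{0}p_{1}p_{2}=1\,.
\end{equation}
\end{sit}

\begin{proposition}
\label{normal}
Every monic Ulrich matrix is conjugate to $N_{p}$ for a triple $p$ of commuting
matrices that satisfies \eqref{rel}.
\end{proposition}

\begin{proof}
By Lemma \ref{commute}, $K^{n}$ is the direct sum of the joint generalized
eigenspaces $V_{q}=\bigcap_{k}\ker(P_{k}-q_{k})^{n}$, for $q\in K^{3}$, and $X$
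maps $V_{(q_{0},q_{1},q_{2})}$ onto $V_{(q_{2},q_{0},q_{1})}$. If $V_{q}\neq0$,
then $q$ satisfies \eqref{rel}. Its entries are then not all equal, since
otherwise $\lambda^{3}=-27q_{0}^{3}=-27$. Thus $X$ permutes the nonzero $V_{q}$
in orbits of length three.

Pick one space from each orbit and let $W$ be their sum. Then $W$ is stable
under the $P_{k}$, and
\[
K^{n}=W\oplus XW\oplus X^{2}W\,.
\]
The restrictions $p_{k}=P_{k}|_{W}$ commute and satisfy \eqref{rel}. For
$w\in W$ we have
\[
X(X^{j}w)=X^{j+1}w\,,\qquad
Y(X^{j}w)=X^{-1}P_{2}X^{j}w=X^{j-1}(p_{2-j}w)\,.
\]
If each $X^{j}W$ is identified with $W$ through $X^{j}$, this is the
description of $N_{p}$ given in \ref{Np}.
\end{proof}

\begin{sit}
\label{cube}
To reach Moore matrices it remains to extract cube roots. Let
$R\subseteq\Mat_{r\times r}(K)$ be a commutative subalgebra. For a triple $a$
of units of $R$, read $M_{a}$ as a block matrix of size $3r$ and put
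\[
p(a)=\Big(\frac{a_{0}^{2}}{a_{1}a_{2}},\ \frac{a_{1}^{2}}{a_{0}a_{2}},\
\frac{a_{2}^{2}}{a_{0}a_{1}}\Big)
=\frac{(a_{0}^{3},a_{1}^{3},a_{2}^{3})}{a_{0}a_{1}a_{2}}\,.
\]
Comparing the nine entries gives
\begin{equation}
\label{scale}
M_{a}=\diag\Big(a_{0},a_{1},\frac{a_{0}a_{1}}{a_{2}}\Big)\cdot N_{p(a)}\cdot
\diag\Big(1,\frac{a_{2}}{a_{1}},\frac{a_{2}}{a_{0}}\Big)\,,
\quad\text{whence}\quad M_{a}\sim N_{p(a)}\,.
\end{equation}
The triple $p(a)$ satisfies \eqref{rel} exactly when $f(a)=0$, and it does not
change when $a$ is multiplied by a unit of $R$.

If every unit of $R$ is a cube in $R$, then every solution $p\in R^{3}$ of
\eqref{rel} has the form $p(a)$. Indeed, take cube roots $a_{0},a_{1}$ of
$p_{0},p_{1}$ and set $a_{2}=(a_{0}a_{1})^{-1}$.
\end{sit}

\subsection*{Translation by $3$--Torsion Points}
Fix a primitive cube root of unity $\omega$, and let $G\leqslant\GL(3,K)$ be
generated by the nonzero scalars together with
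\[
\sigma(a)=(a_{1},a_{2},a_{0})\,,\qquad
\tau(a)=(a_{0},\omega a_{1},\omega^{2}a_{2})\,.
\]
This group preserves $E$. For $a$ as in \ref{cube} we have
\begin{equation}
\label{equivariant}
p(\sigma a)=\sigma p(a)\,,\qquad p(\tau a)=p(a)\,.
\end{equation}
The equivalence of (i) and (ii) below is classical.

\begin{lemma}
\label{torsion}
For admissible $a,a'$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $3\bfa=3\bfa'$.
\item $a'\in Ga$.
\item $p(a')$ is a cyclic shift of $p(a)$.
\end{enumerate}
Moreover, $3\bfa\neq\fo$.
\end{lemma}

\begin{proof}
The fixed points of $\tau$ in $\PP^{2}$ are the coordinate points, where $f$
takes the value $1$. Those of $\sigma$ are the points
$[1:\omega^{m}:\omega^{2m}]$, where $f$ takes the value $3+\lambda\neq 0$. For
$g\in\{\sigma,\tau\}$, the morphism $E\to E$, $\bfy\mapsto g(\bfy)-\bfy$,
therefore misses $\fo$, and so it is constant. Thus $\sigma$ and $\tau$ act as
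translations, by points of order $3$. The multiples of $\tau(\fo)$ lie on the
line $x_{0}=0$ and $\sigma(\fo)$ does not, so these two points generate the
group $E[3]$ of order $9$. This proves that (i) and (ii) are equivalent. It
also shows that each point of $E[3]=G\fo$ has a zero coordinate, whence
$3\bfa\neq\fo$.

By \eqref{equivariant}, (ii) implies (iii). For the converse we may apply a
power of $\sigma$ and rescale, so that $p(a')=p(a)$ and
$a_{0}a_{1}a_{2}=a'_{0}a'_{1}a'_{2}=1$. Then $a'_{k}=\zeta_{k}a_{k}$ with
$\zeta_{k}^{3}=1=\zeta_{0}\zeta_{1}\zeta_{2}$. Writing
$\zeta_{1}=\omega^{m}\zeta_{0}$, we get $a'=\zeta_{0}\tau^{m}(a)$.
\end{proof}

\subsection*{End of the Proof of Theorem A}

\begin{sit}
Let $M$ be a linear determinantal representation of $E$. Its coefficient of
$x_{0}$ is invertible, because $f(1,0,0)\neq 0$. Multiplying by the inverse, we
may assume that $M$ is monic. Then $\det M=f$, so $M$ is Ulrich. Proposition
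\ref{normal} gives $M\sim N_{p}$ for a solution $p\in K^{3}$ of \eqref{rel},
and \ref{cube}, with $R=K$, gives $N_{p}\sim M_{a}$ for an admissible $a$.

By \eqref{scale}, $M_{a}\sim M_{a'}$ means that $N_{p(a)}$ and $N_{p(a')}$ are
conjugate. This holds if $p(a')$ is a cyclic shift of $p(a)$, as noted in
\ref{Np}. It holds only then, because by \eqref{Pk} the joint eigenvalues of
$(P_{0},P_{1},P_{2})$ for $N_{p(a)}$ are the cyclic shifts of $p(a)$. Lemma
\ref{torsion} turns this condition into $3\bfa=3\bfa'$.\qed
\end{sit}

\section{Proof of Theorem B}

\subsection*{From Bundles to Matrices}
The following dictionary goes back to Van den Bergh \cite{VdB}; compare also
\cite[Prop.~2.1]{ES}. We include its proof, which uses Grothendieck's theorem
that every vector bundle on $\PP^{1}$ is a direct sum of line bundles
\cite{HM}.

\begin{proposition}
\label{dictionary}
Taking the cokernel of
$M\colon\calo_{\PP^{2}}(-2)^{n}\to\calo_{\PP^{2}}(-1)^{n}$ defines a bijection
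from the conjugacy classes of monic Ulrich matrices of size $n=3r$ to the
isomorphism classes of vector bundles $F$ on $E$ of rank $r$ and degree $0$
with $H^{0}(E,F)=0$.
\end{proposition}

\begin{proof}
By Riemann--Roch, $\chi(F)=\deg F$, so the conditions on degree and sections
say that $H^{0}(E,F)=H^{1}(E,F)=0$. Put $T=K[x_{1},x_{2}]$. The projection
$\pi=[x_{1}:x_{2}]\colon E\to\PP^{1}$ is finite of degree $3$, and
$\pi^{*}\calo_{\PP^{1}}(1)=\calo_{E}(1)$. Hence a coherent sheaf $F$ on $E$ has
the same cohomology as $\pi_{*}F$, and the same graded $T$--module of sections
$\Gamma_{*}(F)=\bigoplus_{i}H^{0}(E,F(i))$. Moreover, $F$ is torsion free, that
is, locally free, precisely when $\pi_{*}F$ is.

For any monic $M=x_{0}+Z$, division with remainder in $x_{0}$ yields an exact
sequence of graded $S$--modules
\begin{equation}
\label{division}
0\longrightarrow S(-2)^{n}\xrightarrow{\ M\ }S(-1)^{n}
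\longrightarrow T(-1)^{n}\longrightarrow 0\,,
\end{equation}
where $x_{0}$ acts on $T(-1)^{n}$ as $-Z$. So $M$ is Ulrich exactly when $f$
annihilates this module. In that case the associated sheaf $F$ is an
$\calo_{E}$--module with $\pi_{*}F=\calo_{\PP^{1}}(-1)^{n}$, hence a vector
bundle of rank $r$ without cohomology. It determines $Z$ up to conjugation,
since $\Gamma_{*}(F)=T(-1)^{n}$ and the graded $T$--linear automorphisms of
this module are constant matrices.

Conversely, let $F$ be a vector bundle of rank $r$ without cohomology. The only
line bundle on $\PP^{1}$ without cohomology is $\calo_{\PP^{1}}(-1)$, so
$\pi_{*}F\cong\calo_{\PP^{1}}(-1)^{n}$ and $\Gamma_{*}(F)\cong T(-1)^{n}$ over
$T$. Multiplication by $x_{0}$ is $T$--linear of degree one, so it equals $-Z$
for some $Z=x_{1}X+x_{2}Y$. As $f$ acts by zero, $x_{0}+Z$ is Ulrich, and its
cokernel is $F$ by \eqref{division}.
\end{proof}

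\subsection*{Moore Matrices over the Dual Numbers}
Pavlov \cite{Pav} regards the upper right block of $B_{a,b}$ as a derivative of
$M_{a}$ along $E$. We use the algebraic form of this idea.

\begin{sit}
Let $\eps=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$R=K[\eps]\subset\Mat_{2\times 2}(K)$. This algebra is the centralizer of
$\eps$, and its only diagonalizable elements are the scalars. Its units are
cubes, as $1+t\eps=(1+t\eps/3)^{3}$.

For admissible $a$ and any $c\in K^{3}$, reordering the basis of $K^{6}$ turns
$M_{a+\eps c}$ into $B_{a,c}$. By \eqref{scale}, therefore,
\begin{equation}
\label{block}
B_{a,c}\sim N_{p(a+\eps c)}\,.
\end{equation}
Conjugation by $\diag(\nu,\nu,\nu,1,1,1)$ shows that $B_{a,c}\sim B_{a,\nu c}$
for $\nu\in K^{*}$. In particular, up to isomorphism $F_{a}$ does not depend on
the choice of $b$.
\end{sit}

\begin{lemma}
\label{tangent}
Let $a$ be admissible, let $b$ represent $-2\bfa$, and let $c\in K^{3}$.
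\begin{enumerate}[\rm(i)]
\item The vectors $a,b$ are linearly independent, and $f(a+\eps c)=0$ if, and
only if, $c\in Ka+Kb$.
\item The three entries of $p(a+\eps c)$ are all diagonalizable if, and only
if, $c\in Ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f(a+\eps c)=\eps\sum_{k}c_{k}\,\frac{\partial f}{\partial x_{k}}(a)$,
and the vanishing of this linear form in $c$ defines the tangent line to $E$ at
$\bfa$. That line passes through $\bfa$ and $-2\bfa$, which are distinct by
Lemma \ref{torsion}. This gives (i). For (ii), note that
\[
p_{k}(a+\eps c)=p_{k}(a)\Big(1+\eps\Big(3\,\frac{c_{k}}{a_{k}}
-\sum_{i}\frac{c_{i}}{a_{i}}\Big)\Big)
\]
is scalar for all $k$ exactly when the three ratios $c_{k}/a_{k}$ agree.
\end{proof}

\subsection*{The Proof of Theorem B}

\begin{sit}
For part (a), Propositions \ref{dictionary} and \ref{normal} present $F$ as the
cokernel of $N_{p}$, where $p$ is a triple of commuting $2\times 2$ matrices
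satisfying \eqref{rel}. If all $p_{k}$ were diagonalizable, they would be so
simultaneously, and $N_{p}$ and $F$ would decompose. After a change of basis,
one of them is thus a Jordan block, a scalar plus $\eps$. The other two commute
with it, so all three lie in $K[\eps]$.

By \ref{cube}, $p=p(a+\eps c)$ for a triple of units $a+\eps c$ with
$f(a+\eps c)=0$. Reducing modulo $\eps$ shows that $a$ is admissible. Lemma
\ref{tangent} gives $c=\mu a+\nu b$ with $\nu\neq 0$. Since
$a+\eps c=(1+\mu\eps)(a+\eps\nu b)$, we have $p=p(a+\eps\nu b)$. Now
\eqref{block} yields $N_{p}\sim B_{a,\nu b}\sim B_{a,b}$, so $F\cong F_{a}$.

For part (b), put $p=p(a+\eps b)$. It satisfies \eqref{rel} by Lemma
\ref{tangent}(i), so $N_{p}$ is Ulrich. By \eqref{block} and Proposition
\ref{dictionary}, $F_{a}$ is a vector bundle on $E$ of rank $2$ and degree $0$
without cohomology. Suppose it were a direct sum of two line bundles. These
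would have no cohomology either, so by Propositions \ref{dictionary} and
\ref{normal} the matrix $N_{p}$ would be conjugate to $N_{q}\oplus N_{q'}$ with
$q,q'\in K^{3}$. By \eqref{Pk}, all $p_{k}$ would then be diagonalizable. This
contradicts Lemma \ref{tangent}, as $b\notin Ka$.

For part (c), observe that by \eqref{Pk} the joint eigenvalues of
$(P_{0},P_{1},P_{2})$ for $N_{p(a+\eps b)}$ are the cyclic shifts of $p(a)$. By
Proposition \ref{dictionary} they depend only on the isomorphism class of
$F_{a}$. So $F_{a}\cong F_{a'}$ implies $3\bfa=3\bfa'$ by Lemma \ref{torsion}.
Conversely, if $3\bfa=3\bfa'$, then $a'=ga$ for some $g\in G$. As $g$ preserves
$E$ and takes tangent lines to tangent lines, $b'=gb$ represents $-2\bfa'$. By
\eqref{equivariant}, $p(a'+\eps b')$ is a cyclic shift of $p(a+\eps b)$. Hence
$B_{a',b'}\sim B_{a,b}$ by \ref{Np} and \eqref{block}.\qed
\end{sit}

\begin{remark}
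\label{sign}
Finally, we justify the change of sign. Let $a$ be admissible, and suppose that
the cokernel sheaf of $B_{a,c}\sim N_{p(a+\eps c)}$ is an $\calo_{E}$--module.
Line bundles on $\PP^{2}$ have no $H^{1}$, so the module of sections of that
sheaf is the cokernel in \eqref{division}. Thus $f$ annihilates this module,
and $N_{p(a+\eps c)}$ is Ulrich. By Lemma \ref{commute} and \eqref{Pk},
$p(a+\eps c)$ satisfies \eqref{rel}, so $f(a+\eps c)=0$ and $c$ lies on the
tangent line at $\bfa$. This line meets $E$ only in $\bfa$ and $-2\bfa$. If $c$
represents $2\bfa$, it follows that $4\bfa=\fo$.

For an example over $\mathbb C$, take $\lambda=-6$ and $a=(1,2,3)$. The tangent
line $11x_{0}+2x_{1}-5x_{2}=0$ contains $-2\bfa=[-19:52:-21]$, but not
$2\bfa=[-19:-21:52]$.
\end{remark}

\end{document}
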